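\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\cf}{cf}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sss}{\mathfrak s}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{claim}{Claim}

\title[Ample families and pseudocompact hyperspaces]{Ample almost disjoint families and pseudocompact hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in {\sf ZFC} a maximal almost disjoint family of clopen subsets of $\omega\times2^\omega$ whose Mr\'owka--Isbell space has pseudocompact Vietoris hyperspace. This space is a noncompact, separable, locally compact Moore space. The same construction gives such a family on $\omega$ whenever $\bb>\omega_1$ and $\sss<\aleph_{\omega_1}$, and in every c.c.c.\ extension of a model of {\sf GCH} in which $\bb>\omega_1$. In all cases every power of the hyperspace is pseudocompact.
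\end{abstract}

\maketitle

\section{Introduction and notation}

Let $K$ be either a single point or the Cantor set $2^\omega$, and put $Y=\omega\times K$ and $Y_m=m\times K$. When $K$ is a point we identify $Y$ with $\omega$. A family $\A$ of noncompact clopen subsets of $Y$ is \emph{almost disjoint (AD)} if distinct members have compact intersection. It is \emph{MAD} if it is infinite and maximal with this property. Its \emph{Mr\'owka--Isbell space} is $\Psi(\A)=Y\cup\A$, where $Y$ is an open subspace and the sets $\{A\}\cup(A\setminus Y_m)$ form a base at $A\in\A$. For $Y=\omega$ these are the classical notions. In both cases $\Psi(\A)$ is a separable, locally compact, zero-dimensional Moore space in which $\A$ is closed and discrete.

For a space $X$, the \emph{Vietoris hyperspace} $\exp(X)$ consists of the nonempty closed subsets of $X$. It has as a base the sets
$$\langle U_0,\dots,U_k\rangle=\Big\{H\in\exp(X): H\subseteq\bigcup_{i\le k}U_i\text{ and }H\cap U_i\neq\emptyset\text{ for all }i\le k\Big\},$$
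with each $U_i$ open. We call $\A$ \emph{pseudocompact} if $\exp(\Psi(\A))$ is pseudocompact.

J. Ginsburg \cite{Gi} asked which spaces have pseudocompact hyperspace, and J. Cao and T. Nogura raised this question for Mr\'owka--Isbell spaces. M. Hru\v s\'ak, F. Hern\'andez-Hern\'andez and I. Mart\'inez-Ruiz \cite{HHM} proved that all MAD families on $\omega$ are pseudocompact if $\mathfrak p=\cc$, and that some are not if $\mathfrak h<\cc$. The exact dividing line was found later.

\begin{theorem}[\cite{GHRTT}]
Every MAD family on $\omega$ is pseudocompact if and only if $\mathsf{MA}_{\cc}(\mathcal P(\omega)/\mathrm{fin})$ holds.
\end{theorem}

The problem left open in \cite{HHM} and \cite{GHRTT} is whether {\sf ZFC} provides at least one pseudocompact MAD family on $\omega$. C. Corral and V. Rodrigues obtained one from $\mathfrak a<\sss$ \cite{CR}, and also from $\diamondsuit(\bb)$ and from $\mathfrak{ap}=\cc$ (see \cite{RY}). Recently V. Rodrigues and F. Ynone \cite{RY} obtained one from $\bb=\cc$.

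Our first result is that no additional axiom is needed once the points of $\omega$ are replaced by Cantor sets.

\begin{theorem}\label{crowded}
There is a MAD family $\A$ on $\omega\times2^\omega$ such that every power of $\exp(\Psi(\A))$ is pseudocompact. In particular, there is a noncompact, separable, locally compact Moore space with pseudocompact hyperspace.
\end{theorem}

Maximality alone does not suffice in this setting either. If $\A$ is a non-pseudocompact MAD family on $\omega$, then $\{A\times2^\omega:A\in\A\}$ is MAD, and the hyperspace of its Mr\'owka--Isbell space maps continuously onto $\exp(\Psi(\A))$.

We do not settle the problem on $\omega$ in {\sf ZFC}. What we prove there is the following.

\begin{theorem}\label{discrete}
Assume that $\bb>\omega_1$, and that $\cf([\lambda]^\omega,\subseteq)=\lambda$ for every singular cardinal $\lambda\le\sss$ of cofinality $\omega_1$. Then there is a MAD family $\A$ on $\omega$ such that every power of $\exp(\Psi(\A))$ is pseudocompact.
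\end{theorem}

No square principle is assumed, and nothing is required about the relative order of $\bb$, $\sss$, $\mathfrak a$ and $\cc$. The covering hypothesis is vacuous if $\sss<\aleph_{\omega_1}$. Moreover, {\sf GCH} implies $\cf([\lambda]^\omega,\subseteq)=\lambda$ for all $\lambda$ of cofinality $\omega_1$, and c.c.c.\ forcing preserves this equality. Hence:

\begin{cor}
Assume $\bb>\omega_1$. If $\sss<\aleph_{\omega_1}$, or if the universe is a c.c.c.\ extension of a model of {\sf GCH}, then there is a pseudocompact MAD family on $\omega$.
\end{cor}

The proofs build on the method by which S. Shelah \cite{Sh} constructed completely separable MAD families, developed further in \cite{MRS} and \cite{RS}. In that method new sets are attached to unused nodes of a tree of splitting sets. We attach a whole perfect AD family to each node and let the tree depend on the families already attached. We also work modulo an ideal determined by the sequence that is to receive an accumulation point. Section 2 isolates the combinatorial property we need, Section 3 contains the construction, and Sections 4 and 5 prove the two theorems.

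\medskip

Subsets of $Y$ are clopen unless stated otherwise. We write $A\subseteq^*B$ if $A\setminus B$ is compact, and $A\perp B$ if $A\cap B$ is compact. The ideal of clopen sets generated by $\A$ and the compact sets is $\I(\A)$. Its members have compact closure in $\Psi(\A)$. We often use that $\bigcup_iZ_i$ is clopen when each $Z_i$ is clopen and disjoint from $Y_i$. The length of a sequence $\tau$ is $|\tau|$.

For cardinal invariants we refer to \cite{Bl}. Recall that $\bb$ is regular and that $\cf(\sss)>\omega$. We fix an unbounded, $\le^*$-increasing sequence $(\psi_\beta:\beta<\bb)$ of increasing functions in $\omega^\omega$. It has the following standard property:
\begin{enumerate}[label=(U)]
\item If $D\subseteq\omega$ is infinite and $g:D\to\omega$, then for all sufficiently large $\beta$ there are infinitely many $k\in D$ with $\psi_\beta(k)>g(k)$.
\end{enumerate}

\section{Ample families and pseudocompactness}

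Let $\mathbb F$ be the set of all sequences $F=(F_n:n\in\omega)$ of compact open, possibly empty, subsets of $Y$. It has cardinality $\cc$. Given $F\in\mathbb F$, call $X\subseteq Y$ \emph{large} if
$$\forall m\ \exists n\quad |(X\cap F_n)\setminus Y_m|>m,$$
and \emph{small} otherwise. The small sets form an ideal containing the compact sets. If $X$ is large, then for each $m$ there are infinitely many such $n$, because every $F_n$ is compact.

For an AD family $\A$, let $\J_F(\A)$ be the ideal generated by $\A$ and the small sets. Sets outside this ideal are called \emph{positive}. Positive sets are large, and two further facts are immediate from the definitions:
\begin{enumerate}[label=(J\arabic*)]
\item If $A\cap X$ is large for infinitely many $A\in\A$, then $X$ is positive.
\item If $X$ is large but not positive, then $A\cap X$ is large for some $A\in\A$.
\end{enumerate}

Say that $B$ is \emph{$F$-full on} an infinite set $I\subseteq\omega$ if, for every $m$, the set $B\setminus Y_m$ meets $F_n$ for all but finitely many $n\in I$.

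\begin{definition}
An infinite AD family $\B$ is \emph{ample} if for every $F\in\mathbb F$ with $Y\notin\J_F(\B)$ there is an infinite $I\subseteq\omega$ such that $\cc$ many members of $\B$ are contained in $\bigcup_nF_n$ and are $F$-full on $I$.
\end{definition}

\begin{lemma}\label{amplebasic}
Let $\B$ be ample.
\begin{enumerate}
\item Every $X\notin\I(\B)$ contains $\cc$ many members of $\B$. In particular, $\B$ is MAD.
\item For every $F\in\mathbb F$ and every infinite $I\subseteq\omega$ there is an infinite $I'\subseteq I$ such that either some $C\in\I(\B)$ contains $F_n$ for all $n\in I'$, or $\cc$ many members of $\B$ are $F$-full on $I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $F_n=X\cap Y_n$. A set $E$ is then small exactly when $E\perp X$, so $Y\notin\J_F(\B)$ and ampleness applies.

For (2), we may assume that $F_n=\emptyset$ for $n\notin I$. If $Y\notin\J_F(\B)$, ampleness gives the second alternative. Otherwise there are $C\in\I(\B)$, $k\in\omega$ and an infinite $I'\subseteq I$ with $|F_n\setminus C|=k$ for all $n\in I'$. Choose them with $k$ minimal, and suppose that $k>0$. Then $Y$ has isolated points, so $Y=\omega$. Pick $y_n\in F_n\setminus C$ for $n\in I'$. By maximality of $\B$, some $C'\in\I(\B)$ contains $y_n$ for infinitely many $n$. The set $C\cup C'$ contradicts the minimality of $k$.
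\end{proof}

We pass from an ample family to a pseudocompact one by joining members in pairs. This device goes back to Mr\'owka \cite{Mr}. A union of two sets with the same two roles as below appears in the extension lemma of \cite{RY}.

\begin{theorem}\label{glue}
If there is an ample family on $Y$, then there is a MAD family $\A$ on $Y$ such that every power of $\exp(\Psi(\A))$ is pseudocompact.
\end{theorem}

\begin{proof}
Let $\B$ be ample, and let $\mathbf F=(F^l:l\in\omega)\in\mathbb F^\omega$. Apply Lemma \ref{amplebasic}(2) successively to the $F^l$ and take a pseudointersection. This gives an infinite set $I_{\mathbf F}$ such that for each $l$ one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item some $C\in\I(\B)$ contains $F^l_n$ for almost all $n\in I_{\mathbf F}$;
\item $\cc$ many members of $\B$ are $F^l$-full on $I_{\mathbf F}$.
\end{enumerate}

Consider the triples $t=(\mathbf F,l,X)$ such that (ii) holds and $X\notin\I(\B)$. There are at most $\cc$ of them. By recursion choose $B_t,B'_t\in\B$, never using a member twice, so that $B_t$ is $F^l$-full on $I_{\mathbf F}$ and $B'_t\subseteq X$. Let $\A$ consist of the unions $B_t\cup B'_t$ and the unused members of $\B$. Then $\A$ is MAD and $\I(\A)=\I(\B)$.

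It suffices to show that every sequence of nonempty basic open sets in a power of $\exp(\Psi(\A))$ has an accumulation point. Such a sequence involves only countably many coordinates, so we may assume that it has the form $\prod_{l\in\omega}\mathcal U^l_n$, $n\in\omega$. Since $Y$ is dense and open in $\Psi(\A)$, each $\mathcal U^l_n$ contains a set $\langle\mathcal V^l_n\rangle$, where $\mathcal V^l_n$ is a nonempty finite family of nonempty compact open subsets of $Y$. Put $F^l_n=\bigcup\mathcal V^l_n$ and $\mathbf F=(F^l:l\in\omega)$, and fix a free ultrafilter $p$ containing $I_{\mathbf F}$. Define the closed set
$$L_l=\{z\in\Psi(\A):\text{every neighborhood of $z$ meets $F^l_n$ for $p$-many $n$}\}.$$

\begin{claim}
If $U\supseteq L_l$ is open in $\Psi(\A)$, then for $p$-many $n$ the set $U$ meets every member of $\mathcal V^l_n$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise there are $J\in p$ and $V_n\in\mathcal V^l_n$ with $V_n\cap U=\emptyset$ for all $n\in J$. Suppose that some $C\in\I(\A)$ meets $V_n$ for $p$-many $n$. Points $y_n\in V_n\cap C$ then have a $p$-limit in the compact closure of $C$, and this limit lies in $L_l\setminus U$, which is impossible. So every $C\in\I(\A)$ misses $V_n$ for $p$-many $n$. In particular (i) fails, and (ii) holds.

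Let $W$ be the open set $\bigcup_{n\in J}V_n$. We choose distinct $A_i\in\A$ and noncompact clopen sets $Z_i\subseteq(W\cap A_i)\setminus Y_i$. At step $i$, for each $k\ge i$ take some $V_n$, $n\in J$, disjoint from $Y_k\cup\bigcup_{j<i}A_j$. The union of these sets is clopen and noncompact. By maximality it has noncompact intersection $Z_i$ with some $A_i\in\A$, and $A_i$ is new.

Now $X=\bigcup_iZ_i$ is a clopen subset of $W$ outside $\I(\B)$. Let $t=(\mathbf F,l,X)$ and $A=B_t\cup B'_t$. Since $B_t$ is $F^l$-full on $I_{\mathbf F}$, we have $A\in L_l\subseteq U$. Hence $A\setminus Y_m\subseteq U$ for some $m$. But $B'_t$ is a noncompact subset of $W$, and $W\cap U=\emptyset$. This is a contradiction.
\end{proof}

Taking $U=\emptyset$ shows that $L_l\ne\emptyset$. Let $\langle U_0,\dots,U_k\rangle$ be a neighborhood of $L_l$, and put $U=\bigcup_iU_i$. For $p$-many $n$ we can pick a point in $V\cap U$ for each $V\in\mathcal V^l_n$, and a point in $U_i\cap F^l_n$ for each $i\le k$. The finite set of these points belongs to $\langle U_0,\dots,U_k\rangle\cap\mathcal U^l_n$. Since $p$ is the same for all $l$, every neighborhood of $(L_l:l\in\omega)$ meets $\prod_l\mathcal U^l_n$ for $p$-many $n$.
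\end{proof}

\section{Construction of ample families}

In this section we reduce the existence of an ample family to the existence of a suitable rule for splitting sets.

A \emph{rule of height $\kappa$} is a function $R$ that assigns a finite family of clopen sets to every sequence of clopen sets of length less than $\kappa$. A sequence $\tau=(B_\xi:\xi<\delta)$ with $\delta\le\kappa$ \emph{obeys} $R$ if, for all $\xi<\delta$ and $S\in R(\tau\res\xi)$, either $B_\xi\subseteq S$ or $B_\xi\cap S=\emptyset$. Given $\A$ and $F$, a positive set $X$ \emph{follows} $\tau$ if $X\setminus B_\xi\in\J_F(\A)$ for all $\xi<\delta$. In that case we put
$$\C(X,\tau)=\{A\in\A:(A\cap X)\setminus B_\xi\text{ is large for some }\xi<\delta\}.$$
By (J1), each $\xi$ contributes only finitely many members to $\C(X,\tau)$.

\begin{definition}
A rule $R$ of height $\kappa$ is \emph{good} if the following hold whenever $\A$ is AD, $F\in\mathbb F$, $\tau$ obeys $R$, and $X$ is a positive set following $\tau$:
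\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $|\tau|<\kappa$;
\item $|\C(X,\tau)|<\bb$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{tree}
Let $\kappa$ be a cardinal of uncountable cofinality, and assume that $K=2^\omega$ or $\kappa\le\sss$. If there is a good rule of height $\kappa$, then there is an ample family on $Y$.
\end{theorem}

The proof needs three lemmas, in which an AD family $\A$ and $F\in\mathbb F$ are fixed. The first adapts Mathias' familiar argument for the coideal of an AD family.

\begin{lemma}\label{pplus}
If $X_0\supseteq X_1\supseteq\cdots$ are positive, then some positive $X$ satisfies $X\subseteq^*X_k$ for all $k$.
\end{lemma}

\begin{proof}
Suppose not. We choose distinct $A_i\in\A$ and large sets $Z_i\subseteq(A_i\cap X_i)\setminus Y_i$ such that $Z_i\subseteq^*X_k$ for all $k$. At step $i$, for each $k\ge i$ choose $n_k$ so that
$$(X_k\cap F_{n_k})\setminus\Big(Y_k\cup\bigcup_{j<i}A_j\Big)$$
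has more than $k$ points. The union $Z$ of these sets is large and is almost contained in every $X_k$. By assumption it is not positive, so (J2) gives $A_i$ with $Z_i=A_i\cap Z$ large.

Now $X=\bigcup_iZ_i$ is positive by (J1), and $X\setminus X_k\subseteq\bigcup_{i<k}(Z_i\setminus X_k)$ is compact. This is a contradiction.
\end{proof}

The next lemma uses the same domination argument as the selector lemma of \cite{RY}.

\begin{lemma}\label{dom}
Suppose that $X$ is positive, that $X$ follows $\tau=(B_\xi:\xi<\delta)$, and that $|\C(X,\tau)|<\bb$. Then there is a large $Z\subseteq X$ such that $Z\setminus B_\xi$ is small for every $\xi<\delta$.
\end{lemma}

\begin{proof}
Write $\C=\C(X,\tau)$. We first find a large $Z\subseteq X$ with $Z\perp A$ for all $A\in\C$. If $\C$ is finite, take $Z=X\setminus\bigcup\C$. Otherwise fix distinct $A_i\in\C$, $i\in\omega$. Since $|\C|<\bb$, there is $g\in\omega^\omega$ with $g(i)\ge i$ such that each $A\in\C$ satisfies $A\cap A_i\subseteq Y_{g(i)}$ for almost all $i$. Choose $n_i$ so that $(A_i\cap X\cap F_{n_i})\setminus Y_{g(i)}$ has more than $i$ points, and let $Z$ be the union of these sets.

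Each $Z\setminus B_\xi$ belongs to $\J_F(\A)$. If it were large, (J2) would give $A\in\A$ with $(A\cap Z)\setminus B_\xi$ large. Then $A\in\C$, contrary to $Z\perp A$.
\end{proof}

A \emph{scheme} is a family $D=(D_t:t\in2^{<\omega})$ of pairwise disjoint, nonempty, compact open sets with $D_t\cap Y_{|t|}=\emptyset$. For $s\in2^{<\omega}$ and $r\in2^\omega$ put
$$D[s]=\bigcup_{t\supseteq s}D_t,\qquad D[r]=\bigcup_{j\in\omega}D_{r\res j}.$$
The sets $D[r]$ form an AD family of size $\cc$, and $D[r]\subseteq^*D[r\res n]$ for all $n$. We call $D$ a \emph{scheme for $F$} if there are $n_0<n_1<\cdots$ with $D_t\subseteq F_{n_{|t|}}$ for all $t$. In that case every $D[r]$ is contained in $\bigcup_nF_n$ and is $F$-full on $\{n_j:j\in\omega\}$.

\begin{lemma}\label{avoid}
Let $Z$ be large and let $\mathcal E$ be a family of small sets. If $K=2^\omega$ or $|\mathcal E|<\sss$, then there is a scheme $D$ for $F$ such that $D[\emptyset]\subseteq Z$ and $D[\emptyset]\perp E$ for all $E\in\mathcal E$.
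\end{lemma}

\begin{proof}
Since $Z$ is large, we can choose $n_0<n_1<\cdots$ and pairwise disjoint, nonempty, compact open sets
$$G_{u,t}\subseteq(Z\cap F_{n_j})\setminus Y_j\qquad(j\in\omega,\ u,t\in2^j).$$
For $E\in\mathcal E$ fix $m_E$ such that $|(E\cap F_n)\setminus Y_{m_E}|\le m_E$ for all $n$. If $K=2^\omega$, these finite clopen sets are empty, and $D_t=G_{t,t}$ works.

Now let $|\mathcal E|<\sss$. For $j\ge m_E$ there are at most $m_E$ many $u\in2^j$ such that $E$ meets some $G_{u,t}$. So we can assign to $E$ finitely many functions $e\in\prod_j2^j$ whose values include all these $u$. The sets $\{j>i:e(j)(i)=1\}$, for all assigned $e$ and all $i\in\omega$, number fewer than $\sss$. Let $J$ be an infinite set split by none of them. Then each sequence $(e(j):j\in J)$ converges to a point of $2^\omega$. Choose $x\in2^\omega$ different from all these limits.

For each $E\in\mathcal E$ and almost all $j\in J$, the set $E$ misses every $G_{x\res j,t}$. Enumerate $J$ as $j_0<j_1<\cdots$. For $t\in2^i$ let $D_t=G_{x\res j_i,t'}$, where $t'$ extends $t$ by zeros to length $j_i$.
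\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Let $R$ be a good rule, and enumerate $\mathbb F$ in order type $\cc$. We build a set $\N$ of sequences of clopen sets, each of limit length less than $\kappa$, together with a scheme $D^\sigma$ for each $\sigma\in\N$. We start with $\N=\emptyset$, add at most one sequence at each step, and take unions at limits. At every stage we write
$$\B=\{D^\sigma[r]:\sigma\in\N,\ r\in2^\omega\}.$$

The current $\N$ determines, by recursion on length, the \emph{admissible} sequences $\tau=(B_\xi:\xi<\eta)$ with $\eta\le\kappa$, and finite families $R_\N(\tau)$ for those with $\eta<\kappa$. The sequence $\tau$ is admissible if its proper initial segments are admissible and each $B_\xi$ is an atom of the finite Boolean algebra generated by $R_\N(\tau\res\xi)$. The family $R_\N(\tau)$ consists of $R(\tau)$ and the following sets, for each $\delta\le\eta$ such that $\sigma=\tau\res\delta$ belongs to $\N$:
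\begin{itemize}
\item if $\eta=\delta+n$ with $n\in\omega$, the sets $D^\sigma[s]$ for $s\in2^n$;
\item if $\eta=\delta+\omega$, each $D^\sigma[r]$ that has noncompact intersection with $B_{\delta+n}$ for every $n$.
\end{itemize}
The second clause adds at most one set, because $B_{\delta+n}$ meets at most one $D^\sigma[s]$ with $s\in2^n$. Each clause applies to at most one $\delta$, so $R_\N(\tau)$ is finite. Admissible sequences obey $R$.

We maintain the following conditions:
\begin{enumerate}[label=(\alph*)]
\item every $\sigma\in\N$ is admissible;
\item $D^\sigma[\emptyset]\subseteq^*\sigma(\xi)$ for all $\sigma\in\N$ and $\xi<|\sigma|$;
\item $\B$ is AD.
\end{enumerate}
A new sequence will never be an initial segment, proper or not, of an earlier one. Adding it therefore changes $R_\N$ at no proper initial segment of itself or of an earlier member of $\N$. So (a) is preserved, at limit stages as well.

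Suppose that we have reached $F\in\mathbb F$, so that $|\N|<\cc$. If $Y\in\J_F(\B)$, we do nothing. Assume that $Y$ is positive.

\smallskip
\emph{Finding an unused sequence.} Let $X$ be positive. Distinct atoms are disjoint, so the admissible sequences followed by $X$ form a chain. Its union $\tau_X$ is again admissible and followed by $X$, and $|\tau_X|<\kappa$ by (R1). By maximality of $\tau_X$, at least two atoms of the algebra generated by $R_\N(\tau_X)$ have positive intersection with $X$.

Put $X_\emptyset=Y$, and let $X_{s^\frown0}$ and $X_{s^\frown1}$ be the intersections of $X_s$ with two such atoms for $X_s$. For $x\in2^\omega$ let $\rho_x=\bigcup_n\tau_{X_{x\res n}}$. These sequences are admissible and pairwise incomparable. Their lengths are limit ordinals, and they are below $\kappa$ because $\cf(\kappa)>\omega$. Each member of $\N$ extends at most one of them. Hence we can fix $x$ such that no member of $\N$ extends $\rho=\rho_x$.

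By Lemma \ref{pplus}, some positive set is almost contained in every $X_{x\res n}$, and it follows $\rho$. Extend $\rho$ by $\omega$ further atoms, each time keeping the intersection with this set positive, and apply Lemma \ref{pplus} again. We obtain an admissible $\tau=(B_\xi:\xi<|\rho|+\omega)$ extending $\rho$, and a positive $X$ following $\tau$.

\begin{claim}
For every $B\in\B$ there is $\xi<|\tau|$ with $B\perp B_\xi$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $B=D^\sigma[r]$. If $\sigma$ and $\tau$ are incomparable, they take disjoint atoms at their first difference, and (b) applies. Otherwise $\sigma$ is a proper initial segment of $\rho$, by the choice of $\rho$. With $\delta=|\sigma|$ we then have $\delta+\omega<|\tau|$. Either $B\perp B_{\delta+n}$ for some $n$, or $B\in R_\N(\tau\res(\delta+\omega))$. In the latter case $B_{\delta+\omega}$ is contained in $B$ or disjoint from it. It cannot be contained in $B$, since $X$ is positive and follows $\tau$.
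\end{proof}

\emph{Attaching a scheme.} By (R2) and Lemma \ref{dom}, there is a large $Z$ such that all the sets $Z\setminus B_\xi$ are small. There are fewer than $\kappa$ of these sets. So Lemma \ref{avoid} gives a scheme $D^\tau$ for $F$ with $D^\tau[\emptyset]\subseteq^*B_\xi$ for all $\xi<|\tau|$. Add $\tau$ to $\N$. Condition (b) holds, and (c) follows from the claim.

\smallskip
Let $\B$ be the final family. If $Y\notin\J_F(\B)$, then $Y$ was positive when $F$ was considered, so a scheme for $F$ was added. Also, $Y\notin\J_F(\emptyset)$ when $F_n=Y_n$, so at least one scheme is added and $\B$ is infinite. Thus $\B$ is ample.
\end{proof}

\section{A pseudocompact MAD family on $\omega\times2^\omega$}

In this section $K=2^\omega$. The point is that $\bb$ many clopen sets suffice to split every large set, so (R2) comes for free. A related smallness phenomenon, for the distributivity of the algebra of regular open subsets of $\beta\mathbb R\setminus\mathbb R$, was found by Balcar and Hru\v s\'ak \cite{BH}. The first lemma holds for both choices of $K$.

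\begin{lemma}\label{witness}
For every positive $X$ there are large sets $X_i\subseteq X$, $i\in\omega$, such that any set having large intersection with every $X_i$ is positive.
\end{lemma}

\begin{proof}
If there are distinct $A_i\in\A$, $i\in\omega$, with $A_i\cap X$ large, take $X_i=A_i\cap X$ and use (J1). Otherwise remove from $X$ the finitely many members of $\A$ that meet it in a large set, and let every $X_i$ be the remainder. The remainder is positive, and its large subsets are positive by (J2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{crowded}]
For $\beta<\bb$ let
$$S_\beta=\{(m,x)\in\omega\times2^\omega:x(\psi_\beta(m))=0\}.$$
Define a rule of height $\bb$ by $R(\tau)=\{S_{|\tau|}\}$. By Theorems \ref{tree} and \ref{glue}, it suffices to show that $R$ is good.

Let $X$ be positive and follow a sequence $\tau=(B_\xi:\xi<\delta)$ obeying $R$. Take sets $X_i$ as in Lemma \ref{witness}. Since $X_i$ is large, there is an infinite $M_i\subseteq\omega$ with the following property. For each $m\in M_i$ there are $t_{i,m}\in2^{<\omega}$ and $n\in\omega$ such that
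$$\{m\}\times\{x\in2^\omega:t_{i,m}\subseteq x\}\subseteq X_i\cap F_n.$$
By (U) and the regularity of $\bb$, there is $\beta$ such that, for each $i$, infinitely many $m\in M_i$ satisfy $\psi_\beta(m)>|t_{i,m}|$. For such $m$, both $S_\beta$ and its complement contain infinitely many points of the set on the left.

Hence $X_i\cap S_\beta$ and $X_i\setminus S_\beta$ are large for all $i$, so $X\cap S_\beta$ and $X\setminus S_\beta$ are both positive. If $\beta<\delta$, one of them would be contained in $X\setminus B_\beta\in\J_F(\A)$. So $\delta\le\beta<\bb$, which is (R1). Condition (R2) follows, since $|\C(X,\tau)|\le|\delta|+\omega<\bb$.
\end{proof}

By Lemma \ref{amplebasic}(1), the ample family just obtained is completely separable. So the analogue for $\omega\times2^\omega$ of the Erd\H os--Shelah problem studied in \cite{Sh} also has a positive answer in {\sf ZFC}.

\begin{cor}
There is a MAD family $\B$ on $\omega\times2^\omega$ such that every clopen set outside $\I(\B)$ contains $\cc$ many members of $\B$.
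\end{cor}

\section{Pseudocompact MAD families on $\omega$}

From now on $Y=\omega$. For an infinite cardinal $\lambda$ we consider the following guessing principle, which is of the kind used in \cite{Sh} and \cite{RS}.
\begin{enumerate}[label=$(G_\lambda)$]
\item There is $\mathcal P\subseteq[\lambda]^\omega$ with $|\mathcal P|\le\lambda$ such that every uncountable subset of $\lambda$ has infinite intersection with some member of $\mathcal P$.
\end{enumerate}

\begin{lemma}\label{guess}
If $\lambda$ is the least infinite cardinal at which $(G_\lambda)$ fails, then $\lambda$ is singular of cofinality $\omega_1$, and $\cf([\lambda]^\omega,\subseteq)>\lambda$.
\end{lemma}

\begin{proof}
The principle $(G_\omega)$ is trivial, and the infinite countable ordinals witness $(G_{\omega_1})$. If $\lambda>\omega_1$ and $\cf(\lambda)\ne\omega_1$, then every uncountable subset of $\lambda$ has uncountable intersection with some $\eta<\lambda$. The union of witnessing families for the infinite ordinals $\eta<\lambda$ would then witness $(G_\lambda)$. Finally, any cofinal subset of $[\lambda]^\omega$ of size $\lambda$ would be a witness.
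\end{proof}

In view of this lemma and Theorems \ref{tree} and \ref{glue}, Theorem \ref{discrete} is a consequence of the following.

\begin{theorem}\label{rule}
If $\bb>\omega_1$ and $(G_\lambda)$ holds for all infinite $\lambda\le\sss$, then there is a good rule of height $\sss$.
\end{theorem}

We treat the cases $\sss<\bb$ and $\bb\le\sss$ in Propositions \ref{caseA} and \ref{caseB}. Both use the following notation. Fix an enumeration $(a(k):k\in\omega)$ of each $a\in[\sss]^\omega$. For $\tau=(B_\xi:\xi<\delta)$ with $a\subseteq\delta$, define $d^\tau_a:\omega\to\omega$ by
$$d^\tau_a(x)=\min\big(\{x\}\cup\{k:x\notin B_{a(k)}\}\big).$$
The function $d=d^\tau_a$ depends only on $\tau\res a$, and for every $k$,
\begin{equation}\label{d}
d^{-1}\{k\}\subseteq^*\omega\setminus B_{a(k)}\subseteq d^{-1}\{0,\dots,k\}.
\end{equation}

\begin{proposition}\label{caseA}
If $\sss<\bb$ and $(G_\sss)$ holds, then there is a good rule of height $\sss$.
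\end{proposition}

\begin{proof}
Let $\{S_\xi:\xi<\sss\}$ be a splitting family, and let $\mathcal P$ witness $(G_\sss)$. Since $\cf(\sss)>\omega$, we can assign to the pairs $(a,\beta)\in\mathcal P\times\sss$ distinct ordinals $\xi(a,\beta)$ with $\sup a<\xi(a,\beta)<\sss$. Let $R(\tau)$ consist of $S_{|\tau|}$ and, if $|\tau|=\xi(a,\beta)$, of the set $(d^\tau_a)^{-1}[S_\beta]$.

Let $X$ be positive and follow a sequence $\tau=(B_\xi:\xi<\delta)$ obeying $R$. Condition (R2) holds because $|\C(X,\tau)|\le\sss<\bb$. Suppose that (R1) fails, that is, $\delta=\sss$. By Lemma \ref{dom} there is a large $Z$ such that every $Z\setminus B_\xi$ is small. Choose pairwise disjoint sets $G_j\subseteq Z$ of size $j+1$, each contained in some $F_n$. Then
\begin{equation}\label{bdd}
\sup_j|G_j\setminus B_\xi|<\infty\quad\text{for every }\xi<\sss.
\end{equation}

By recursion on $i<\omega_1$ we choose infinite sets $J_i\subseteq\omega$, ordinals $\xi_i<\sss$ and functions $g_i\in\prod_jG_j$ such that:
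\begin{enumerate}[label=(\roman*)]
\item $g_i(j)\notin B_{\xi_i}$ for all $j\in J_i$;
\item if $l<i$, then $J_i\subseteq^*J_l$, and $g_i(j)\in B_{\xi_l}$ for almost all $j$.
\end{enumerate}
At step $i$, let $J$ be an infinite pseudointersection of the earlier $J_l$. By \eqref{bdd}, any finite intersection of the sets $B_{\xi_l}$, $l<i$, meets almost every $G_j$. A diagonal choice therefore gives $g_i$ as in (ii). The infinite set $g_i[J]$ is split by some $S_{\xi_i}$. Since $\tau$ obeys $R$, the set $J_i=\{j\in J:g_i(j)\notin B_{\xi_i}\}$ is infinite.

By (i) and (ii), the $\xi_i$ are distinct, and for $l<i$ we have $g_l(j)\ne g_i(j)$ for almost all $j\in J_i$. Take $a\in\mathcal P$ such that the countable set $N=\{i:\xi_i\in a\}$ is infinite, and put $d=d^\tau_a$. For $i\in N$, the function $d\circ g_i$ is bounded on $J_i$ by \eqref{d}. So there is an infinite $J$, almost contained in $J_i$ for all $i\in N$, on which each $d\circ g_i$ with $i\in N$ is eventually constant, say with value $k_i$.

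By \eqref{d} and \eqref{bdd}, for fixed $k$ the sizes $|G_j\cap d^{-1}\{k\}|$ are bounded. Hence $i\mapsto k_i$ is finite-to-one, and some $S_\beta$ splits $\{k_i:i\in N\}$. Put $Q=d^{-1}[S_\beta]$. Then both $|G_j\cap Q|$ and $|G_j\setminus Q|$ tend to infinity along $J$. But $B_{\xi(a,\beta)}$ is contained in $Q$ or disjoint from it, and this contradicts \eqref{bdd}.
\end{proof}

When $\bb\le\sss$ the difficulty lies in (R2), and the guesses have to be used early enough along each sequence. The next lemma arranges this. It is the only place in this case where $\bb>\omega_1$ is needed.

\begin{lemma}\label{schedule}
Assume that $\omega_1<\bb\le\sss$ and that $(G_\lambda)$ holds for all infinite $\lambda\le\sss$. Then there are finite sets $T_\xi\subseteq[\xi]^\omega\times\bb$, $\xi<\sss$, with the following property. For every bounded $H\subseteq\sss$ of order type $\bb$ there is $a$ such that $a\cap H$ is infinite and
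$$\{a\}\times\bb\subseteq\bigcup_{\xi<\sup H}T_\xi.$$
\end{lemma}

\begin{proof}
We use ordinal arithmetic, and by a multiple of $\alpha$ we mean an ordinal of the form $\alpha\cdot\nu$. For each infinite interval $I\subseteq\sss$, fix a copy $\mathcal P_I\subseteq[I]^\omega$ of a witness to $(G_{|I|})$. We place pairs at ordinals in two ways.
\begin{enumerate}[label=(\roman*)]
\item Let $\gamma<\sss$ be a multiple of $\bb$, and let $I=[\gamma,\gamma+\bb)$. Place the pairs $(a,\beta)\in\mathcal P_I\times\bb$ at distinct points of $I$, each above $\sup a$.
\item Let $\bb\le\varepsilon<\sss$, let $\gamma<\sss$ be a multiple of $\omega^{\varepsilon+1}$, and let $I=[\gamma,\gamma+\omega^\varepsilon)$. Place the pairs in $\mathcal P_I\times\bb$ at distinct points of $[\gamma+\omega^\varepsilon,\gamma+\omega^\varepsilon\cdot2)$.
\end{enumerate}
Let $T_\xi$ be the set of pairs placed at $\xi$. At most one of them comes from (i). If one comes from (ii), then $\omega^\varepsilon$ occurs in the Cantor normal form of $\xi$, and $\gamma$ is determined by $\xi$ and $\varepsilon$. So $T_\xi$ is finite.

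Given $H$, write $\sup H=\gamma+\omega^\zeta$ with $\gamma$ a multiple of $\omega^\zeta$. Since $\sup H$ has cofinality $\bb$, the ordinal $\zeta$ is a limit of cofinality $\bb$. If $\zeta=\bb$, then $\omega^\zeta=\bb$, and (i) provides $a$. Suppose that $\zeta>\bb$. As $\bb>\omega_1$, the first $\omega_1$ elements of $H\setminus\gamma$ are bounded below $\sup H$. So they lie in $[\gamma,\gamma+\omega^\varepsilon)$ for some $\varepsilon$ with $\bb\le\varepsilon<\zeta$. Now (ii) provides $a$, because $\gamma+\omega^\varepsilon\cdot2<\sup H$.
\end{proof}

We also use a theorem of Kamburelis and W\k eglorz \cite{KW}: there is a family of $\max\{\bb,\sss\}$ subsets of $\omega$ such that, for every partition of $\omega$ into finite intervals, some member contains infinitely many of the intervals and is disjoint from infinitely many of them. The use of the functions $\psi_\beta$ in the next proof goes back to Balcar, Do\v ck\'alkov\'a and Simon \cite{BDS}, and its combination with guessing is due to Shelah \cite{Sh}.

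\begin{proposition}\label{caseB}
If $\omega_1<\bb\le\sss$ and $(G_\lambda)$ holds for all infinite $\lambda\le\sss$, then there is a good rule of height $\sss$.
\end{proposition}

\begin{proof}
Let $\{S_\xi:\xi<\sss\}$ be a family as in the theorem of Kamburelis and W\k eglorz, and let the sets $T_\xi$ be as in Lemma \ref{schedule}. Define
$$R(\tau)=\{S_{|\tau|}\}\cup\Big\{\{x\in\omega:x<\psi_\beta(d^\tau_a(x))\}:(a,\beta)\in T_{|\tau|}\Big\}.$$
Let $X$ be positive and follow a sequence $\tau=(B_\xi:\xi<\delta)$ obeying $R$.

To prove (R1), take sets $X_i$ as in Lemma \ref{witness}. Choose an interval partition whose $k$-th interval contains, for each $i\le k$, more than $k$ points of some $X_i\cap F_n$. Some $S_\xi$ contains infinitely many of these intervals and misses infinitely many. Then $X_i\cap S_\xi$ and $X_i\setminus S_\xi$ are large for all $i$. So $X\cap S_\xi$ and $X\setminus S_\xi$ are both positive, and $\delta\le\xi<\sss$.

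Suppose that (R2) fails. For $A\in\C(X,\tau)$, let $\xi(A)$ be the least $\xi$ such that $(A\cap X)\setminus B_\xi$ is large. This map is finite-to-one, so its range contains a set $H\subseteq\delta$ of order type $\bb$. Let $a$ be given for $H$ by Lemma \ref{schedule}, and put
$$d=d^\tau_a,\qquad P_k=X\cap d^{-1}\{k\},\qquad Q_\beta=\{x:x<\psi_\beta(d(x))\}.$$
By \eqref{d}, each $P_k$ belongs to $\J_F(\A)$. Each $Q_\beta\cap P_k$ is finite, and $Q_\beta\subseteq^*Q_{\beta'}$ whenever $\beta<\beta'$.

Choose distinct $A_i\in\C(X,\tau)$, $i\in\omega$, with $\xi(A_i)\in a$. By \eqref{d}, the large set $(A_i\cap X)\setminus B_{\xi(A_i)}$ is covered by finitely many $P_k$. So $A_i\cap P_{k_i}$ is large for some $k_i$. By (J1) the map $i\mapsto k_i$ is finite-to-one, and after passing to a subsequence we may assume that it is injective.

For every $\beta$, the set $X\setminus Q_\beta$ almost contains each $A_i\cap P_{k_i}$, so it is positive. Also $Q_\beta\in R(\tau\res\xi)$ for some $\xi<\sup H\le\delta$. Since $X$ follows $\tau$, the set $B_\xi$ must be disjoint from $Q_\beta$. Therefore
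\begin{equation}\label{null}
X\cap Q_\beta\in\J_F(\A)\quad\text{for every }\beta<\bb.
\end{equation}

\begin{claim}
For every finite $\mathcal D\subseteq\A$ there are $\beta<\bb$ and $A\in\A\setminus\mathcal D$ such that $A\cap X\cap Q_\beta$ is large.
\end{claim}

\begin{proof}[Proof of the claim]
For almost all $i$ the set $(A_i\cap P_{k_i})\setminus\bigcup\mathcal D$ is large. It then has a subset $Z_i$ of size $i+1$ that is contained in some $F_n$ and satisfies $\min Z_i\ge i$. By (U) there is $\beta$ with $\max Z_i<\psi_\beta(k_i)$, and hence $Z_i\subseteq Q_\beta$, for infinitely many $i$. So $(X\cap Q_\beta)\setminus\bigcup\mathcal D$ is large. Now apply \eqref{null} and (J2).
\end{proof}

Applying the claim repeatedly, we get distinct $A'_j\in\A$ and ordinals $\beta_j<\bb$ such that $A'_j\cap X\cap Q_{\beta_j}$ is large for every $j\in\omega$. Take $\beta<\bb$ above all the $\beta_j$. Then every $A'_j$ has large intersection with $X\cap Q_\beta$, so this set is positive by (J1). This contradicts \eqref{null}.
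\end{proof}

This proves Theorem \ref{rule}, and with it Theorem \ref{discrete}. Together with the result of \cite{CR} for $\mathfrak a<\sss$, it shows where a counterexample would have to be found.

\begin{cor}
If there is no pseudocompact MAD family on $\omega$, then $\sss\le\mathfrak a$, and either $\bb=\omega_1$ or $(G_\lambda)$ fails at some singular $\lambda\le\sss$ of cofinality $\omega_1$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BDS} B. Balcar, J. Do\v ck\'alkov\'a and P. Simon, \emph{Almost disjoint families of countable sets}, Finite and infinite sets (Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai 37, North-Holland, 1984.

\bibitem{BH} B. Balcar and M. Hru\v s\'ak, \emph{Distributivity of the algebra of regular open subsets of $\beta\mathbb R\setminus\mathbb R$}, Topology Appl. 149 (2005).

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010.

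\bibitem{CR} C. Corral and V. O. Rodrigues, \emph{Fin-intersecting MAD families}, Filomat 38 (2024).

\bibitem{Gi} J. Ginsburg, \emph{Some results on the countable compactness and pseudocompactness of hyperspaces}, Canad. J. Math. 27 (1975).

\bibitem{GHRTT} O. Guzm\'an, M. Hru\v s\'ak, V. O. Rodrigues, S. Todor\v cevi\'c and A. H. Tomita, \emph{Maximal almost disjoint families and pseudocompactness of hyperspaces}, Topology Appl. 305 (2022), arXiv:2004.08760.

\bibitem{HHM} M. Hru\v s\'ak, F. Hern\'andez-Hern\'andez and I. Mart\'inez-Ruiz, \emph{Pseudocompactness of hyperspaces}, Topology Appl. 154 (2007).

\bibitem{KW} A. Kamburelis and B. W\k eglorz, \emph{Splittings}, Arch. Math. Logic 35 (1996).

\bibitem{MRS} H. Mildenberger, D. Raghavan and J. Stepr\=ans, \emph{Splitting families and complete separability}, Canad. Math. Bull. 57 (2014), arXiv:1204.1810.

\bibitem{Mr} S. Mr\'owka, \emph{Some set-theoretic constructions in topology}, Fund. Math. 94 (1977).

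\bibitem{RS} D. Raghavan and J. Stepr\=ans, \emph{On weakly tight families}, Canad. J. Math. 64 (2012), arXiv:1010.1226.

\bibitem{RY} V. O. Rodrigues and F. Y. Ynone, \emph{Pseudocompact MAD families under $\mathfrak b=\mathfrak c$}, arXiv:2611.23850 (2026).

\bibitem{Sh} S. Shelah, \emph{MAD saturated families and SANE player}, Canad. J. Math. 63 (2011), arXiv:0904.0816.

\end{thebibliography}

\end{document}
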